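# Tight Bounds for Non-Interactive Locally Private Learning of Linear Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dagan and Feldman (STOC'20) showed that learning a linear model under non-interactive local differential privacy (LDP) can require exponentially many users, but the exponent has remained open. For Lipschitz convex losses and excess risk $\alpha$, it was known to lie between $\alpha^{-0.19}$ and roughly $\alpha^{-3}$. We show that it is $\Theta(1/\alpha)$, and $\Theta(1/\sqrt\alpha)$ for smooth losses. For halfspaces with margin $\gamma$, we show that it is $\Theta(1/\sqrt\gamma)$. We also prove that a nontrivial convex loss can be optimized with polynomially many users at every radius if and only if it is real-analytic. For logistic regression on the unit ball, our protocol attains the rate of interactive gradient descent. All upper bounds use the same one-bit randomizer.

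## 1 Introduction

In a *linear model*, $n$ users hold independent samples $z$ from an unknown distribution on the unit ball $\mathbb B\subset\mathbb R^d$. Given a convex loss $\varphi:[-1,1]\to\mathbb R$, an analyst seeks $w\in\mathbb B$ minimizing
$$F_\varphi(w):=\mathbb E_z\,\varphi(\langle w,z\rangle).$$
Taking $z=yx$ for a feature vector $x$ and a label $y\in\{\pm1\}$ gives logistic regression and support vector machines. A related task is *large-margin classification*, in which some halfspace separates the labels with margin $\gamma$ and the goal is a classifier with small error.

We study both tasks when the analyst is untrusted and collects one message from each user (Kasiviswanathan et al. 2011).

**Definition 1.1 (Non-interactive $\varepsilon$-LDP).** Public coins determine randomizers $\mathcal R_1,\dots,\mathcal R_n$. User $i$ sends $\mathcal R_i(z_i)$, and the analyst computes an output from the messages and the coins. The protocol is $\varepsilon$-LDP if, for every value of the coins and all $i,z,z',o$,
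$$\Pr[\mathcal R_i(z)=o]\le e^\varepsilon\Pr[\mathcal R_i(z')=o].$$

With interaction, $O(d/(\alpha\varepsilon)^2)$ users suffice for excess risk $\alpha$ (Duchi, Jordan, and Wainwright 2013). Smith, Thakurta, and Upadhyay (2017) asked whether interaction is needed, naming logistic regression and support vector machines as examples. Their non-interactive protocol uses $(1/\alpha)^{O(d)}/\varepsilon^2$ users. Zheng, Mou, and Wang (2017) obtained a quasi-polynomial bound for logistic regression. Wang et al. (2020) obtained a bound linear in $d$ and exponential in $1/\alpha^3$ for all Lipschitz losses, and asked which conditions on the loss permit better bounds. Dagan and Feldman (2020), answering a question of Daniely and Feldman (2019), proved exponential lower bounds for both tasks. Their exponents are far from the known upper bounds.

### 1.1 Our Contributions

We determine these exponents up to constant factors. Table 1 summarizes the results.

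| Problem | Previous upper bound | Previous lower bound | This work |
|---|---|---|---|
| Lipschitz loss | $d\,(1/\alpha\varepsilon)^{O(1/\alpha^3)}$ | $\exp(\Omega(\alpha^{-0.19}))$ | $\exp(\Theta(1/\alpha))$ |
| Lipschitz and smooth loss | as above | as above | $\exp(\Theta(1/\sqrt\alpha))$ |
| Margin $\gamma$, constant error | $\exp(\tilde O(\gamma^{-2}))$ | $\exp(\Omega(\gamma^{-c}))$ for all $c<2/5$ | $\exp(\Theta(1/\sqrt\gamma))$ |
| Logistic loss | quasi-polynomial | | $O(d/(\alpha\varepsilon)^2)$ |

*Table 1: Number of users. Our upper bounds in the first two rows carry a factor $d/\varepsilon^2$, and the one in the third row carries a factor $1/\varepsilon^2$. Our lower bounds hold once $d$ is at least the exponent.*

**Convex Losses.** Every 1-Lipschitz convex loss can be optimized with $d\,e^{O(1/\alpha)}/\varepsilon^2$ users (Theorem 4.1). The hinge loss requires $e^{\Omega(\min\{d,1/\alpha\})}/\varepsilon^2$ users (Corollary 5.4). For smooth losses, both statements hold with $1/\sqrt\alpha$ in place of $1/\alpha$. When $d<1/\alpha$, the hinge lower bound matches the protocol of Smith et al. up to a factor $\log(1/\alpha)$ in the exponent.

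**Large-Margin Classification.** For error $\alpha\le1/4$ and $d\ge\log(1/\alpha)/\sqrt\gamma$, the sample complexity is $(1/\alpha)^{\Theta(1/\sqrt\gamma)}/\varepsilon^2$, up to a constant factor (Theorems 4.3 and 5.6).

**A Dichotomy.** Polynomially many users suffice at every radius exactly when the loss is real-analytic (Corollary 5.5). This answers the question of Wang et al. for linear models. The logistic and exponential losses are tractable in this sense, whereas an infinitely differentiable but non-analytic smoothing of the hinge is not.

### 1.2 Technical Overview

**Releasing All Degrees at Once.** We start from an idea in the private rank aggregation algorithm of Hillebrand et al. (2025). To release the one-dimensional loss $j\mapsto\frac1n\sum_i|x_i-j|$ at every $j$, they arrange each user's contribution in the levels of a tree and weight the levels geometrically. The weighted vector has small norm, so one private aggregation pays for all levels. The analyst then undoes the weights and optimizes offline.

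We replace the levels of the tree by tensor powers. A polynomial loss is a linear function of $(z^{\otimes j})_{j\ge1}$, and the weighted vector $(2^{-j/2}z^{\otimes j})_{j\ge1}$ has norm at most one. Thus degree $k$ costs a factor $e^{O(k)}$ in variance. Earlier protocols split the privacy budget among $k$ noisy copies of $z$, which costs $(k/\varepsilon)^{\Theta(k)}$. To avoid writing down tensors, each user reports on one random level and one random rank-one direction. The resulting estimates are unbiased, so the analyst can run stochastic gradient descent on them.

**Choosing the Polynomial.** It remains to replace the loss by a convex polynomial of low degree. For classification, the surrogate may be huge on misclassified points. This freedom reduces the degree from $1/\gamma$ to $1/\sqrt\gamma$.

**Lower Bounds.** We hide a random direction $\theta$ and prescribe the law of $\langle z,\theta\rangle$. If two such laws share $k$ moments, then a randomizer chosen without knowledge of $\theta$ has advantage only $e^{-\Omega(\min\{k,d\})}$ in telling them apart. For convex losses, we add data that pull the optimum toward $\theta$, and we let the hidden part decide the sign of one extra coordinate. Duality then converts inapproximability of the loss by polynomials into excess risk. For classification, we use the two-block construction of Dagan and Feldman with a sharper pair of moment-matching laws.

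## 2 Preliminaries

### 2.1 Linear Models

All protocols are non-interactive. We assume $\varepsilon\le1$, $\alpha<1/2$ and $\gamma\le1/8$. The letters $c,C$ denote positive absolute constants. Message spaces are taken to be countable; general spaces only require replacing probabilities by densities.

- A protocol is *$\alpha$-accurate for $\varphi$* if, for every distribution, its output $\hat w\in\mathbb B$ satisfies $F_\varphi(\hat w)\le\min_{\mathbb B}F_\varphi+\alpha$ with probability at least $2/3$.
- A distribution of $(x,y)\in\mathbb B\times\{\pm1\}$ has *margin $\gamma$* if $y\langle w^*,x\rangle\ge\gamma$ almost surely for some $w^*\in\mathbb B$. An *$(\alpha,\gamma)$-learner* outputs, on every such distribution and with probability at least $2/3$, a function $h$ with $\Pr[h(x)\ne y]\le\alpha$.

We call $\varphi$ *smooth* if $\varphi'$ is 1-Lipschitz.

### 2.2 Polynomial Approximation

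Let $\|f\|_J:=\sup_J|f|$. Fix $I:=[-1/8,1/8]$ and define $\Delta_k(f):=\min_{\deg p\le k}\|f-p\|_I$. We use the following classical facts (see DeVore and Lorentz 1993).

**Fact 2.1.** Let $p$ be a polynomial of degree at most $k$, where $k\ge1$.

(a) (Markov) For every interval $J$, $\|p'\|_J\le2k^2\|p\|_J/|J|$.

(b) (Bernstein) If $\zeta\in\mathbb C$ and $|\zeta-1|+|\zeta+1|\le2a$, then $|p(\zeta)|\le(a+\sqrt{a^2-1})^k\|p\|_{[-1,1]}$.

(c) (Jackson) If $f\in C^1(I)$, then $\Delta_{k+1}(f)\le C\Delta_k(f')/k$.

(d) (Bernstein) The best uniform error in approximating $|t|$ on $[-1,1]$ with degree $k$ is at least $c/k$.

(e) (Bernstein) A function on a compact interval extends holomorphically to a neighborhood of it if and only if its best uniform approximation errors decay exponentially in the degree.

**Theorem 2.2 (Leviatan 1986).** For every continuous convex $\varphi$ on $[-1,1]$ and every $k\ge1$, there is a polynomial $q$ of degree at most $k$, convex on $[-1,1]$, with $\|\varphi-q\|_{[-1,1]}\le C\omega_2(\varphi,1/k)$. Here $\omega_2$ is the second modulus of smoothness.

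The error is $O(1/k)$ if $\varphi$ is 1-Lipschitz, and $O(1/k^2)$ if $\varphi$ is smooth.

## 3 LDP Optimization of Power Series

For $q(t)=\sum_{j\ge0}a_jt^j$, define
$$N(q):=\Big(\sum_{j\ge1}j^2\pi^ja_j^2\Big)^{1/2}.$$

**Theorem 3.1.** There is a one-bit $\varepsilon$-LDP randomizer with the following property. For every $q$ that is convex on $[-1,1]$ and has $N(q)<\infty$, the analyst can compute $\hat w\in\mathbb B$ from the messages such that
$$\mathbb E\,F_q(\hat w)-\min_{\mathbb B}F_q\le\frac{3N(q)\sqrt d}{\varepsilon\sqrt n}.$$

The protocol is Algorithm 1. The randomizer does not depend on $q$, so the loss may be chosen after the data are collected. Given the coefficients of $q$, the protocol takes $O(nd)$ arithmetic operations in expectation.

> **Algorithm 1: Geometrically weighted randomizer and offline descent**
>
> **Parameters:** $c_\varepsilon=\frac{e^\varepsilon-1}{e^\varepsilon+1}$ and $\sigma=N(q)\sqrt d/c_\varepsilon$.
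>
> *Each user, holding $z$ and using independent coins:*
> 1. Publicly draw a level $J\ge1$ with $\Pr[J=j]=2^{-j}$, and independent $g_1,\dots,g_J\sim\mathcal N(0,I_d)$.
> 2. Send $Y\in\{\pm1\}$ with mean $c_\varepsilon\|z\|^J\prod_{l=1}^J\operatorname{sign}\langle g_l,z\rangle$.
>
> *The analyst:*
>
> 3. From the message and coins of user $i$, form
> $$G_i(w)=\frac{Y}{c_\varepsilon}\,Ja_J\,2^J\Big(\frac\pi2\Big)^{J/2}g_1\prod_{l=2}^J\langle g_l,w\rangle .$$
> 4. Set $w_1=0$ and $w_{i+1}=\operatorname{Proj}_{\mathbb B}\big(w_i-G_i(w_i)/(\sigma\sqrt n)\big)$.
> 5. Return $\hat w=\frac1n\sum_{i=1}^nw_i$.

For polynomials, $N(q)$ is controlled by the degree.

**Lemma 3.2.** If $\deg q\le k$, then $\|q\|_{[-1,1]}\le6^k\|q\|_{[0,1]}$ and $N(q)\le e^{3k}\|q\|_{[0,1]}$.

Both proofs are in Appendix B.

## 4 From Power Series to Linear Models

Applying Theorem 3.1 to convex approximations of the loss gives our first two upper bounds.

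**Theorem 4.1.** Every 1-Lipschitz convex $\varphi$ has an $\alpha$-accurate $\varepsilon$-LDP protocol with $d\,e^{O(1/\alpha)}/\varepsilon^2$ users. If $\varphi$ is also smooth, then $d\,e^{O(1/\sqrt\alpha)}/\varepsilon^2$ users suffice.

**Theorem 4.2.** If $\varphi$ is convex on $[-1,1]$ and holomorphic in a neighborhood of this interval, then $d\,\alpha^{-C_\varphi}/\varepsilon^2$ users suffice, where $C_\varphi$ depends only on $\varphi$. For the logistic loss $\varphi(t)=\ln(1+e^{-t})$, $O(d/(\alpha\varepsilon)^2)$ users suffice.

For classification, we combine a one-sided surrogate with a random projection.

**Theorem 4.3.** There is an $\varepsilon$-LDP $(\alpha,\gamma)$-learner with $(1/\alpha)^{O(1/\sqrt\gamma)}/\varepsilon^2$ users, in every dimension. Its output is a halfspace.

The proofs are in Appendix C.

## 5 Lower Bounds

### 5.1 Additional Preliminaries

The first tool is a standard consequence of local privacy (cf. Duchi, Jordan, and Wainwright 2013; Edmonds, Nikolov, and Ullman 2020).

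**Lemma 5.1.** Let $\theta$ be random, and let $\mathcal D^+_\theta,\mathcal D^-_\theta$ be data distributions such that:

1. For each $\theta$, no output is correct for both $\mathcal D_\theta^+$ and $\mathcal D_\theta^-$.
2. For every measurable $g$ with $|g|\le1$, we have $\mathbb E_\theta\big(\mathbb E_{\mathcal D^+_\theta}g-\mathbb E_{\mathcal D^-_\theta}g\big)^2\le\eta$.

Then an $\varepsilon$-LDP protocol that is correct with probability $2/3$ on each of these distributions has $n\ge1/(41\varepsilon^2\eta)$. A correct protocol with $\ell$-bit messages and no privacy constraint has $n2^\ell\ge1/(3\sqrt\eta)$.

Our protocols send one bit, so the last sentence shows that our exponents are also tight for protocols with messages of constant length.

For a unit vector $\theta\in\mathbb R^m$, let $\mu_{\theta,s}$ be the uniform law on $\{v\in\mathbb S^{m-1}:\langle v,\theta\rangle=s\}$. Write $\|\psi\|$ for the total mass of $|\psi|$.

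**Lemma 5.2.** Let $m\ge3$ and let $\theta$ be uniform on $\mathbb S^{m-1}$. Let $\psi$ be a signed measure on $[-1/2,1/2]$ that annihilates all polynomials of degree at most $k$. For every bounded measurable $g$,
$$\mathbb E_\theta\Big(\iint g\,d\mu_{\theta,s}\,d\psi(s)\Big)^2\le9\,\|\psi\|^2\,\|g\|_\infty^2\,e^{-\min\{k,m-1\}/4}.$$

### 5.2 Convex Losses: Duality

If $0$ minimizes $\varphi$, then $w=0$ is always optimal. Every other loss obeys the following bound.

**Theorem 5.3.** Let $\varphi$ be convex and 1-Lipschitz on $[-1,1]$, and suppose that $0$ does not minimize it. There is $c_\varphi>0$ such that the following holds for all $d\ge6$ and $k\ge1$. Suppose that either

- $0<\alpha\le c_\varphi\,k^2\,\Delta_{k+1}(\varphi)^3$, or
- $\varphi$ is smooth and $0<\alpha\le c_\varphi\,\Delta_k(\varphi')^2$.

Then every $\alpha$-accurate $\varepsilon$-LDP protocol for $\varphi$ has $n\ge c\,e^{\min\{k,d\}/8}/\varepsilon^2$.

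**Corollary 5.4.** Let $d\ge6$ and let $\alpha$ be below a small absolute constant. The hinge loss $(1/16-t)_+$ requires $n\ge c\,e^{c\min\{d,1/\alpha\}}/\varepsilon^2$. The smooth loss $\frac14(1/16-t)_+^2$ requires $n\ge c\,e^{c\min\{d,1/\sqrt\alpha\}}/\varepsilon^2$.

Up to scaling, the first loss is the usual hinge $(1-t)_+$ with $\|w\|\le16$. More generally, optimizing over a ball of radius $R$ amounts to using the loss $t\mapsto\varphi(Rt)$.

**Corollary 5.5.** Let $\varphi:\mathbb R\to\mathbb R$ be convex, and suppose that $0$ does not minimize it. The following are equivalent.

1. For every $R>0$ there is $K$ such that, for all $d,\alpha,\varepsilon$, the loss $t\mapsto\varphi(Rt)$ has an $\alpha$-accurate $\varepsilon$-LDP protocol with at most $(d/\alpha\varepsilon)^K$ users.
2. The function $\varphi$ is real-analytic.

### 5.3 Large Margin: Moment Matching

**Theorem 5.6.** For $d\ge6$, every $\varepsilon$-LDP $(\alpha,\gamma)$-learner has
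$$n\ge\frac c{\varepsilon^2}\exp\Big(c\min\Big\{d,\ \frac{\ln(1/(2\alpha))}{\sqrt\gamma}\Big\}\Big).$$

The learner may output an arbitrary function, and the bound applies to every error below $1/2$. All proofs for this section are in Appendix D.

## 6 Conclusion and Discussion

The cost of giving up interaction in a locally private linear model is governed by polynomial approximation. This yields the exponents $1/\alpha$, $1/\sqrt\alpha$ and $1/\sqrt\gamma$, and it identifies the analytic losses as the tractable ones. We have not determined the constants in these exponents. It would also be interesting to know how the exponents decrease when two or three rounds are allowed.

## A Comparison with Related Works

In Table 1, the previous upper bound for Lipschitz losses is due to Wang et al. (2020), and the one for logistic regression is due to Zheng, Mou, and Wang (2017). Both use approximate LDP. The previous upper bound for margins is the folklore combination of a random projection and a net. The previous lower bounds are due to Dagan and Feldman (2020). Their convex bound has exponent $\min\{d^{0.16},\alpha^{-0.19}\}$. Their margin bound uses data on the hypercube, whereas ours uses the sphere.

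Algorithm 1 combines several known ingredients.

- Running gradient descent offline on a polynomial approximation is the approach of Zheng et al. and Wang et al.
- The sign randomizer is a form of the mechanism of Duchi, Jordan, and Wainwright (2013). Edmonds, Nikolov, and Ullman (2020) study private aggregation of general feature vectors.
- Outside privacy, geometrically weighted tensor powers appear in Shalev-Shwartz, Shamir, and Sridharan (2011). Products of random projections with a random degree appear in Kar and Karnick (2012).
- One-sided approximations of degree about $1/\sqrt\gamma$ appear in Klivans and Servedio (2008) and Kanade and Thaler (2014). We additionally need convexity.

Matching moments along a hidden direction follows Diakonikolas, Kane, and Stewart (2017) and Dagan and Feldman. Daniely, Linial, and Shalev-Shwartz (2014) use the decay of spherical polynomials in lower bounds for kernel methods.

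## B Missing Proofs from Section 3

### B.1 Proof of Theorem 3.1

**Privacy.** For any coins and any $z$, each value of $Y$ has probability between $(1-c_\varepsilon)/2$ and $(1+c_\varepsilon)/2$. The ratio of these bounds is $e^\varepsilon$.

**Accuracy.** For $g\sim\mathcal N(0,I_d)$, we have $\mathbb E[\|z\|\operatorname{sign}\langle g,z\rangle\,g]=\sqrt{2/\pi}\,z$. The vectors $g_l$ are independent, so
$$\mathbb E\Big[Yg_1\prod_{l=2}^J\langle g_l,w\rangle\ \Big|\ z,\ J=j\Big]=c_\varepsilon(2/\pi)^{j/2}\langle w,z\rangle^{j-1}z.$$
Averaging over $J$ and $z$ gives
$$\mathbb E\,G_i(w)=\mathbb E_z\sum_{j\ge1}ja_j\langle w,z\rangle^{j-1}z=\nabla F_q(w).$$
The series converges absolutely because $N(q)<\infty$. Since $Y^2=1$ and $\|w\|\le1$,
$$\mathbb E\|G_i(w)\|^2\le\frac d{c_\varepsilon^2}\sum_{j\ge1}2^{-j}j^2a_j^2\,4^j(\pi/2)^j=\sigma^2.$$

If $\sigma=0$, then $q$ is constant and there is nothing to prove. Otherwise let $u=1/(\sigma\sqrt n)$, and let $w^*$ minimize $F_q$ on $\mathbb B$. The point $w_i$ is independent of the data and coins of user $i$. Convexity and the contraction property of the projection therefore give
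$$\mathbb E\|w_{i+1}-w^*\|^2\le\mathbb E\|w_i-w^*\|^2-2u\,\mathbb E[F_q(w_i)-F_q(w^*)]+u^2\sigma^2.$$
Summing over $i$ and applying Jensen's inequality,
$$\mathbb EF_q(\hat w)-F_q(w^*)\le\frac1{2un}+\frac{u\sigma^2}2=\frac\sigma{\sqrt n}.$$
Finally, $c_\varepsilon\ge\varepsilon/3$ for $\varepsilon\le1$. ∎

### B.2 Proof of Lemma 3.2

If $|t|\le1$, then $\zeta=2t-1$ satisfies $|\zeta-1|+|\zeta+1|\le6$. By Fact 2.1(b), $|q(t)|\le6^k\|q\|_{[0,1]}$ on the complex unit disk. This proves the first claim. Cauchy's estimate then gives $|a_j|\le6^k\|q\|_{[0,1]}$ for all $j$, and the second claim follows from $k^3\pi^k36^k\le e^{6k}$. ∎

## C Missing Proofs from Section 4

### C.1 Proofs of Theorems 4.1 and 4.2

We may assume $\varphi(0)=0$. Suppose that $q$ is convex on $[-1,1]$ and $\|q-\varphi\|_{[-1,1]}\le\alpha/4$. With $n\ge324\,d\,N(q)^2/(\alpha\varepsilon)^2$, Theorem 3.1 gives expected excess $q$-risk at most $\alpha/6$. By Markov's inequality, this excess is at most $\alpha/2$ with probability at least $2/3$. In that case the excess $\varphi$-risk is at most $\alpha$.

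For Theorem 4.1, Theorem 2.2 supplies such a $q$ of degree $O(1/\alpha)$, or of degree $O(1/\sqrt\alpha)$ if $\varphi$ is smooth. Since $\|q\|_{[0,1]}\le2$, Lemma 3.2 completes the proof.

For Theorem 4.2, Fact 2.1(e) supplies a polynomial $p$ of degree $O_\varphi(\log(1/\alpha))$ with $\|p-\varphi''\|_{[-1,1]}\le\alpha/4$. Define $q$ by
$$q''=p+\alpha/4,\qquad q(0)=0,\qquad q'(0)=\varphi'(0).$$
Then $q''\ge0$ and $|q''-\varphi''|\le\alpha/2$ on $[-1,1]$. Hence $q$ is convex and within $\alpha/4$ of $\varphi$. Lemma 3.2 gives $N(q)\le\alpha^{-O_\varphi(1)}$.

The logistic loss is holomorphic in $|t|<\pi$, so its Taylor coefficients are $O(3^{-j})$. Thus $N(\varphi)=O(1)$, and we take $q=\varphi$. ∎

### C.2 Proof of Theorem 4.3

We first construct the surrogate.

**Lemma C.1.** There is a polynomial $q$ of degree $O(\log(1/\alpha)/\sqrt\gamma)$ that is convex, nonnegative and nonincreasing on $[-1,1]$, with $q(0)=1$ and $q(\gamma)\le\alpha$.

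*Proof.* Let $m=\lceil5/\sqrt\gamma\rceil$, and let $T_m$ be the Chebyshev polynomial of degree $m$. Define the polynomials
$$\Phi(t)=\frac{1-T_m(1-t)}{m^2t},\qquad r(s)=\int_s^1(t-s)\,\Phi(t)^4\,dt.$$
We have $r''=\Phi^4\ge0$ and $r(1)=r'(1)=0$. So $r$ is convex, nonnegative and nonincreasing on $[-1,1]$, and its degree is at most $4m$.

For $t\in(0,1]$, write $t=1-\cos\phi$ with $\phi\in(0,\pi/2]$. Then
$$\Phi(t)=\frac{\sin^2(m\phi/2)}{m^2\sin^2(\phi/2)},\qquad0\le\Phi(t)\le\frac2{m^2t}.$$
If $t\le2/m^2$, then $\phi\le\pi/m$, which implies $\Phi(t)\ge4/\pi^2>2/5$. Therefore
$$r(0)\ge\Big(\frac25\Big)^4\frac2{m^4}\ge\frac1{20m^4},\qquad r(\gamma)\le\int_\gamma^\infty\frac{16}{m^8t^3}\,dt=\frac8{m^8\gamma^2}.$$
It follows that $r(\gamma)/r(0)\le160/(m^4\gamma^2)\le1/2$. Take $q=(r/r(0))^{\lceil\log_2(1/\alpha)\rceil}$, which is convex because it is a power of a nonnegative convex function. ∎

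Now let $q$ be given by Lemma C.1 with parameters $\gamma/8$ and $\alpha/9$. Let $k=\Theta(\log(1/\alpha)/\sqrt\gamma)$ be an upper bound on its degree.

Publicly draw $A\in\mathbb R^{d'\times d}$ with independent $\mathcal N(0,1/d')$ entries. For $v\in\mathbb R^d$, write $\tilde v=Av/\max\{2,\|Av\|\}$. The users run Algorithm 1 on $z=y\tilde x$. The analyst outputs $h(x)=\operatorname{sign}\langle A^\top\hat w,x\rangle$.

Fix $(x,y)$ with $y\langle w^*,x\rangle\ge\gamma$. By the Johnson–Lindenstrauss bound for norms and inner products (Arriaga and Vempala 2006), except with probability $Ce^{-c\gamma^2d'}$ over $A$,
$$\|Ax\|\le2,\qquad\|Aw^*\|\le2,\qquad y\langle Aw^*,Ax\rangle\ge\gamma/2.$$
On this event, $\langle\tilde w^*,z\rangle\ge\gamma/8$, so $q(\langle\tilde w^*,z\rangle)\le\alpha/9$. Off this event, $q\le6^k$ by Lemma 3.2.

Since $q\ge0$ on $[-1,1]$ and $q\ge1$ on $[-1,0]$, the error of $h$ is at most $F_q(\hat w)$. By Theorem 3.1 and Lemma 3.2, the expected error is at most
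$$\frac\alpha9+C\,6^ke^{-c\gamma^2d'}+\frac{3e^{3k}\sqrt{d'}}{\varepsilon\sqrt n}.$$
This is at most $\alpha/3$ for suitable $d'=O(k/\gamma^2)$ and $n=e^{O(k)}/\varepsilon^2$. Markov's inequality finishes the proof. ∎

## D Missing Proofs from Section 5

### D.1 Proof of Lemma 5.1

Fix the public coins, a user $i$ and a data point $z_0$. Let $p_o=\Pr[\mathcal R_i(z_0)=o]$. By privacy, we can write
$$\Pr[\mathcal R_i(z)=o]=p_o\big(1+(e^\varepsilon-1)g_o(z)\big)\quad\text{with }|g_o|\le1,$$
and this probability is at least $e^{-\varepsilon}p_o$. Let $P^\pm$ be the law of the user's message under $\mathcal D^\pm_\theta$. Bounding KL divergence by $\chi^2$-divergence,
$$\mathrm{KL}(P^+\|P^-)\le e^\varepsilon(e^\varepsilon-1)^2\sum_op_o\big(\mathbb E_{\mathcal D^+_\theta}g_o-\mathbb E_{\mathcal D^-_\theta}g_o\big)^2.$$
The expectation of the right side over $\theta$ is at most $9\varepsilon^2\eta$.

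Sum over the users and average over the coins. The KL divergence between the analyst's two views then has expectation at most $9n\varepsilon^2\eta$. By the first assumption, these views are at total variation distance at least $1/3$ for every $\theta$. Pinsker's inequality gives $9n\varepsilon^2\eta\ge2/9$.

For $\ell$-bit messages, apply the second assumption to each function $z\mapsto\Pr[\mathcal R_i(z)=o]$. Summing over $i$ and $o$ shows that the expected total variation distance is at most $n2^\ell\sqrt\eta$. ∎

### D.2 Proof of Lemma 5.2

We use two standard facts (see Atkinson and Han 2012). First, the operator sending $g$ to $\theta\mapsto\int g\,d\mu_{\theta,s}$ multiplies spherical harmonics of degree $j$ by $P_j(s)$, where $P_j$ is a polynomial of degree $j$. Second,
$$P_j(s)=\mathbb E\big(s+\mathrm i\sqrt{1-s^2}\,U\big)^j,$$
where $U$ is a coordinate of a uniform point on $\mathbb S^{m-2}$.

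Let $|s|\le1/2$. The number inside the power always has modulus at most $1$, and it has modulus at most $2^{-1/2}$ when $|U|\le1/2$. Also, $\Pr[|U|>1/2]\le2e^{-(m-1)/8}$. Hence, for $j>k$,
$$|P_j(s)|\le2^{-j/2}+2e^{-(m-1)/8}\le3e^{-\min\{k,m-1\}/8}.$$

Decompose $g=\sum_jg_j$ into spherical harmonics. By Parseval's identity, the expectation in the lemma equals $\sum_j\|g_j\|_2^2\big(\int P_j\,d\psi\big)^2$. The terms with $j\le k$ vanish, and $\sum_j\|g_j\|_2^2\le\|g\|_\infty^2$. ∎

### D.3 Proof of Theorem 5.3

**Setup.** Reflecting $\varphi$ and the data if necessary, we may assume that the right derivative of $\varphi$ at $0$ is negative. By convexity, there are $\lambda,\nu\in(0,1]$ such that $\varphi(t)+\nu t$ is nonincreasing on $[-\lambda,\lambda]$. Put $\xi=\lambda\nu/2$.

Let $\omega$ be uniform on $[-1,1]$. For $h\in[0,1/8]$, define $\varphi_h(t)=\mathbb E\,\varphi(t+h\omega)$. Suppose that $\varphi_h'$ is $\beta$-Lipschitz on $[-3/4,3/4]$ for some $\beta\ge1$, and that $\delta:=\Delta_k(\varphi_h')$ is positive. Note that $\delta\le1$. We first prove the lower bound whenever
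$$\alpha<\frac{\xi^2\delta^2}{32\beta}.\tag{1}$$

By the Hahn–Banach and Riesz theorems, there is a signed measure $\psi_0$ on $I$ such that $\|\psi_0\|=1$, $\psi_0$ annihilates polynomials of degree at most $k$, and $\int\varphi_h'\,d\psi_0=\delta$. Write $d\psi_0=\chi\,d|\psi_0|$ with $\chi(t)\in\{\pm1\}$.

**The distributions.** Let $m=d-1$, and let $\theta$ be uniform on $\mathbb S^{m-1}$. A sample $z\in\mathbb R^m\times\mathbb R$ from $\mathcal D^\pm_\theta$ is drawn as follows.

- With probability $1-\xi$, set $z=(\lambda\theta,0)$.
- Otherwise, draw $t\sim|\psi_0|$ and $\omega$ independently. Put $s=2(t+h\omega)\in[-1/2,1/2]$, draw $v\sim\mu_{\theta,s}$, and set $z=(v/2,\pm\chi(t)/2)$.

**Indistinguishability.** Let $\psi$ be the image of $\psi_0\otimes\operatorname{Law}(\omega)$ under $(t,\omega)\mapsto s$. Then $\|\psi\|\le1$, and $\psi$ annihilates polynomials of degree at most $k$. For $|g|\le1$,
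$$\mathbb E_{\mathcal D^+_\theta}g-\mathbb E_{\mathcal D^-_\theta}g=\xi\iint\big[g(v/2,1/2)-g(v/2,-1/2)\big]\,d\mu_{\theta,s}(v)\,d\psi(s).$$
By Lemma 5.2, the second assumption of Lemma 5.1 holds with $\eta=36e^{-\min\{k,d-2\}/4}$.

**Separation.** Let $F_\pm$ be the risk under $\mathcal D^\pm_\theta$. Write $w=(w',b)$ and $a=\langle w',\theta\rangle$. For $a,b\in[-1,1]$, define
$$f_\pm(a,b)=(1-\xi)\varphi(\lambda a)+\xi\,\mathbb E\,\varphi\big((t+h\omega)a\pm\chi(t)b/2\big).$$
Since $\mathbb E[v\mid s]=s\theta$, Jensen's inequality gives $F_\pm(w)\ge f_\pm(a,b)$. Equality holds when $w'=a\theta$.

By convexity, $f_+(a,b)+f_-(a,b)\ge2f_+(a,0)$. The function $f_+(a,0)$ is nonincreasing in $a$, because its first term decreases at rate at least $(1-\xi)\lambda\nu\ge\xi$ and its second term is $(\xi/4)$-Lipschitz. With $f_0:=f_+(1,0)=f_-(1,0)$, we conclude that
$$F_+(w)+F_-(w)\ge2f_0\qquad\text{for all }w\in\mathbb B.\tag{2}$$

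Next, for $b\in[0,1]$, evaluate $F_\pm$ at $(\sqrt{1-b^2}\,\theta,\mp b)$. The function $f_\pm$ is 1-Lipschitz in $a$, and $1-\sqrt{1-b^2}\le b^2$. Using the smoothness of $\varphi_h$ and $\mathbb E[\chi(t)\varphi_h'(t)]=\delta$,
$$\begin{aligned}\min F_\pm&\le b^2+(1-\xi)\varphi(\lambda)+\xi\,\mathbb E\,\varphi_h\big(t-\chi(t)b/2\big)\\&\le f_0-\frac{\xi\delta b}2+\Big(1+\frac{\xi\beta}8\Big)b^2\\&\le f_0-\frac{\xi\delta b}2+2\beta b^2.\end{aligned}$$
Choosing $b=\xi\delta/(8\beta)$ gives $\min F_\pm\le f_0-\xi^2\delta^2/(32\beta)$. Together with (1) and (2), this shows that no $w$ has excess risk at most $\alpha$ under both distributions. Lemma 5.1 now gives $n\ge c\,e^{\min\{k,d\}/8}/\varepsilon^2$.

**Choosing $h$.** If $\varphi$ is smooth, take $h=0$ and $\beta=1$. Then (1) gives the second case of the theorem.

For the first case, take $h=\Delta_{k+1}(\varphi)/2\le1/16$. Since
$$\varphi_h'(t)=\frac{\varphi(t+h)-\varphi(t-h)}{2h},$$
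we may take $\beta=1/h$. Moreover, $\|\varphi-\varphi_h\|_I\le h$, so $\Delta_{k+1}(\varphi_h)\ge h$. Fact 2.1(c) gives $\delta\ge kh/C$. Hence $\delta^2/\beta\ge c\,k^2\Delta_{k+1}(\varphi)^3$, and (1) gives the first case. ∎

### D.4 Proofs of Corollaries 5.4 and 5.5

**Corollary 5.4.** The function $(1/16-t)_+$ differs from $\frac12|t-1/16|$ by an affine function. Applying Fact 2.1(d) on $[0,1/8]\subset I$ shows that its degree-$k$ approximation error on $I$ is at least $c/k$. For the hinge, the first case of Theorem 5.3 therefore applies with $k=\Omega(1/\alpha)$. The derivative of the second loss is $-\frac12(1/16-t)_+$, so the second case applies with $k=\Omega(1/\sqrt\alpha)$. ∎

**Corollary 5.5.** Theorem 4.2 shows that the second statement implies the first.

For the converse, fix $R$. Let $\phi$ be the loss $t\mapsto\varphi(Rt)$ divided by its Lipschitz constant on $[-1,1]$. This normalization changes the accuracy by a constant factor, so $\phi$ also has a polynomial bound, with some exponent $K$. Take $\varepsilon=1$, $d=k+6$ and $\alpha_k=\min\{c_\phi,1\}\,\Delta_{k+1}(\phi)^3$. Whenever $\alpha_k>0$, Theorem 5.3 gives
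$$c\,e^{k/8}\le\big((k+6)/\alpha_k\big)^K.$$
Thus $\Delta_k(\phi)$ decays exponentially in $k$. By Fact 2.1(e), $\varphi$ is analytic on $(-R/8,R/8)$. Since $R$ was arbitrary, $\varphi$ is real-analytic. ∎

### D.5 Proof of Theorem 5.6

Let $\tau=2\gamma\le1/4$. We first construct the moment-matching laws.

**Lemma D.1.** For every integer $k\ge0$, there are probability measures $P$ on $[\tau,1/2]$ and $Q$ on $[-1/2,1/2]$ with the same moments up to order $k$, such that
$$P(\{\tau\})\ge e^{-14k\sqrt\gamma}\qquad\text{and}\qquad Q(\{-\tau\})\ge e^{-14k\sqrt\gamma}.$$

*Proof.* For $k=0$, take point masses. Otherwise let $u=k\sqrt\gamma$ and $J=[\tau,1/2]$, so that $|J|\ge1/4$. Let $p$ have degree at most $k$. Fact 2.1(a) gives $\|p'\|_J\le8k^2\|p\|_J$.

The affine map taking $J$ to $[-1,1]$ sends $[-\tau,\tau]$ into $[-a,a]$, where $a=1+32\gamma$. Since $a+\sqrt{a^2-1}\le e^{\sqrt{2(a-1)}}=e^{8\sqrt\gamma}$, applying Fact 2.1(b) to $p'$ yields
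$$|p(\tau)-p(-\tau)|\le2\tau\cdot8k^2e^{8u}\|p\|_J=32u^2e^{8u}\|p\|_J.$$

By the Hahn–Banach and Riesz theorems, there is a signed measure $\psi=\psi^+-\psi^-$ on $J$ with $\|\psi\|\le32u^2e^{8u}$ such that
$$\int p\,d\psi=p(\tau)-p(-\tau)\qquad\text{whenever }\deg p\le k.$$
Taking $p=1$ shows that $\psi^+$ and $\psi^-$ have the same mass $M\le16u^2e^{8u}$. Writing $\delta_s$ for the point mass at $s$, set
$$P=\frac{\delta_\tau+\psi^-}{1+M},\qquad Q=\frac{\delta_{-\tau}+\psi^+}{1+M}.$$
These measures have the same moments up to order $k$. Finally, $1+M\le(1+16u^2)e^{8u}\le e^{14u}$. ∎

Apply Lemma D.1 with
$$k=\Big\lfloor\frac{\ln(1/(2\alpha))}{29\sqrt\gamma}\Big\rfloor,$$
and put $\rho=e^{-14k\sqrt\gamma}$, so that $\rho^2>2\alpha$.

**The distributions.** Let $m=\lfloor d/2\rfloor$, setting any remaining coordinate to zero. Let $\theta,\theta'$ be independent and uniform on $\mathbb S^{m-1}$.

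To sample from $\mathcal D^+$, independently draw a uniform $y\in\{\pm1\}$, $s\sim P$ and $s'\sim Q$. Then draw $v\sim\mu_{\theta,s}$ and $v'\sim\mu_{\theta',s'}$, and set $x=y(v,v')/\sqrt2$. Define $\mathcal D^-$ by exchanging $P$ and $Q$. Both distributions have margin $\tau/\sqrt2\ge\gamma$, witnessed by $(\theta,0)$ and $(0,\theta')$ respectively.

**Separation.** Let $V$ have the law of $(v,v')/\sqrt2$ when $(s,s')=(\tau,-\tau)$. Then $\mathcal D^+$ has a mixture component of weight $\rho^2$ distributed as $(yV,y)$.

Negating both blocks negates $s$ and $s'$. So $\mathcal D^-$ has a component of weight $\rho^2$ distributed as $(-yV,y)$, which has the same law as $(yV,-y)$. Every classifier has errors on these two components that sum to $1$. Its errors under $\mathcal D^+$ and $\mathcal D^-$ therefore sum to at least $\rho^2>2\alpha$, and it cannot be correct for both.

**Indistinguishability.** We have
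$$P\otimes Q-Q\otimes P=(P-Q)\otimes Q-Q\otimes(P-Q).$$
Fix a test function $g$ with $|g|\le1$. In the first term, condition on $\theta'$ and average over $y$, $s'$ and $v'$. This leaves a function of $v$ that is bounded by $1$ and does not depend on $\theta$. Lemma 5.2 with $\psi=P-Q$ bounds the second moment of this term by $36e^{-\min\{k,m-1\}/4}$. The second term is symmetric.

Thus Lemma 5.1 applies with $\eta=144e^{-\min\{k,m-1\}/4}$, which proves the theorem. ∎
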